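# The zero-inertia limit of an anisotropic aggregation model: convergence through all jumps and stops, and selection at simultaneous folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evers, Fetecau and Sun justified the small-inertia regularization of an anisotropic aggregation model across one nondegenerate velocity jump of one particle in the plane. For their field-of-vision kernel, we prove subsequential convergence in every dimension and from arbitrary data. It holds through all jumps and stops, however degenerate, until particles collide. We also sharpen their $\varepsilon^{2/3}$ estimate to exact asymptotics, valid when any number of particles lose their velocity roots simultaneously. In that situation one particle's jump can cancel another's, and we find the exact threshold.

## 1. Introduction

Let $x=(x_1,\dots,x_N)\in\mathbb R^{dN}$, and let $B$ be the closed unit ball of $\mathbb R^d$. For $s\in B$ put
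$$F_i(x,s)=-\frac1N\sum_{j\ne i}K'(|x_i-x_j|)\,g(e_{ij}\cdot s)\,e_{ij},\qquad e_{ij}=\frac{x_i-x_j}{|x_i-x_j|}.$$
Evers, Fetecau and Ryzhik [EFR] introduced the implicit model
$$\dot x_i=v_i,\qquad v_i=F_i(x,s_i),\qquad s_i\in\operatorname{Sgn}v_i,\tag{1}$$
where $\operatorname{Sgn}v=\{v/|v|\}$ for $v\neq0$ and $\operatorname{Sgn}0=B$. Its velocities can jump or vanish. To select a continuation, they proposed letting $\varepsilon\to0$ in
$$\dot x_i=v_i,\qquad \varepsilon\dot v_i=-v_i+F_i(x,v_i/|v_i|).\tag{2}$$
The standard kernel is
$$g(z)=\big[\tanh\big(a(1-z-b/\pi)\big)+1\big]/c.\tag{3}$$

### Previous results

* [EFR] prove local existence for (1). Using Tikhonov's theorem, they prove convergence of (2) while the velocities remain nonzero stable roots.
* Evers, Fetecau and Sun [EFS, Theorem 2] treat one jump of one particle for $d=2$. They assume a nondegenerate double root (a *fold*), transversality, a simple target root, positive speeds at both roots, and data within $O(\varepsilon)$ of the fold. They prove that the direction comes within $O(\varepsilon^{2/3})$ of its target at a time comparable to $\varepsilon^{2/3}$.
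* For a single generic fold of a smooth slow–fast system, the sharp Airy delay is classical. See Pontryagin [P] and Mishchenko–Rozov [MR] for arbitrary dimension, and Krupa–Szmolyan [KS] for a geometric planar treatment. This theory requires a simple zero eigenvalue and does not apply at $v_i=0$. Double folds appear in, for example, [GLR], but I know of no previous selection theorem for them.
* Agostiniani–Rossi [AR] and Agostiniani–Rossi–Savaré [ARS] prove compactness for singularly perturbed Hilbert-space gradient flows with prescribed time-dependent energy. System (2) is not of that form.

### What is new

1. **Global convergence** (Theorem 1 and Proposition 2). For the kernel (3), all the hypotheses of [EFS] listed above are removed, and convergence along subsequences holds up to the first collision. This also gives existence for (1) on that whole interval.
2. **Sharp asymptotics at simultaneous folds** (Theorem 3). This covers any dimension and any number of folding particles, with $C^2$ regularity. It contains [EFS, Theorem 2] as a special case (Corollary 4). I do not claim the single-fold Airy constant as new.
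3. **Cancellation of jumps** (Theorem 5). The single-fold rule, applied particle by particle, can predict the wrong limit of (2).

## 2. Results

### 2.1 The global limit

Assume that $g$ is Lipschitz on $[-1,1]$ and that $K'$ is bounded and locally Lipschitz on $(0,\infty)$. Let $\Omega$ be the set of configurations with distinct positions. If $K'$ is Lipschitz on $[0,\infty)$ and $K'(0)=0$, take instead $\Omega=\mathbb R^{dN}$, with coincident pairs contributing zero.

With $G'=g$, define
$$\Phi_i(x,s)=-\frac1N\sum_{j\ne i}K'(|x_i-x_j|)\,G(e_{ij}\cdot s).$$
Then $F_i=\nabla_s\Phi_i$, and both functions are bounded and locally Lipschitz on $\Omega\times B$.

Since (2) is undefined at $v_i=0$, we consider
$$\dot x_i=v_i,\qquad \varepsilon\dot v_i=-v_i+F_i(x,s_i),\qquad s_i=\frac{v_i}{\max(|v_i|,\delta)}.\tag{4}$$
No relation between $\delta$ and $\varepsilon$ is imposed. A solution of (2) with nonvanishing velocities on a compact interval solves (4) there for all small $\delta$, so such solutions are included.

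The only structural hypothesis is the following.

**(TD)** For all $i$ and $x\in\Omega$, the set $Z_i(x)=\{n:\ |n|=1,\ F_i(x,n)=Rn\text{ for some }R\ne0\}$ is totally disconnected.

**Theorem 1.** *Assume (TD). Let $(x^k,v^k)$ solve (4) with positive parameters $\varepsilon_k,\delta_k\to0$. Suppose $x^k(0)\to x^0\in\Omega$ and $v^k(0)$ is bounded. Then there are a subsequence, a time $T\in(0,\infty]$, a countable set $\Sigma$, and functions $x,v,s$ on $[0,T)$ with the following properties.*

1. *$x^k\to x$ locally uniformly, and $v^k(t_k)\to v(t)$ whenever $t_k\to t\in[0,T)\setminus\Sigma$. If $T<\infty$, then $x(T-)\notin\Omega$.*
2. *$v$ is right-continuous with left limits, and $x(t)=x^0+\int_0^tv$. For every $t$, $v_i(t)=F_i(x(t),s_i(t))$ and $s_i(t)\in\operatorname{Sgn}v_i(t)$.*
3. *$\Phi_i(x(t),s_i(t))$ is the sum of a locally Lipschitz function and a nondecreasing function. It jumps strictly upward at every discontinuity of $v_i$.*
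4. *If $v_i(t-)\neq0$ and its direction is a strict local maximizer of $\Phi_i(x(t),\cdot)$ on the unit sphere, then $v_i$ is continuous at $t$.*

**Proposition 2.** *Suppose $g(z)$ is a rational function of $e^{\lambda_1z},\dots,e^{\lambda_Lz}$, with $\lambda_l\in\mathbb C$ and with denominator nonzero on $[-1,1]$. Then (TD) holds for every $d$, $N$ and $K$. In particular, it holds for (3).*

Thus Theorem 1 applies, with no further assumption, to the Morse potential and the kernel used in [EFS].

### 2.2 Simultaneous folds

Consider the more general system
$$\dot x=h(x,w),\qquad \varepsilon\dot w_i=f_i(x,w_i),\qquad i=1,\dots,N.\tag{5}$$
Here $x$ lies near the critical configuration, which we take as the origin. Each $w_i$ lies in an open set $\mathcal U_i\subset\mathbb R^d$, and $h\in C^1$, $f_i\in C^2$. We write $h(w)$ for $h(0,w)$. Away from collisions, (2) has this form with $\mathcal U_i=\mathbb R^d\setminus\{0\}$ when $K\in C^3$ and $g\in C^2$.

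A zero of $f_i(x,\cdot)$ is *stable* if all eigenvalues of $D_wf_i$ there have negative real part. Let $f_i(0,w_i^*)=0$ for all $i$. Let $I$ be a set of indices such that $w_i^*$ is stable for $i\notin I$. For $i\in I$ assume:

**(F1)** $D_wf_i(0,w_i^*)$ has a simple eigenvalue $0$, and its other eigenvalues have negative real part. Its right and left null vectors $q_i,p_i$ satisfy $p_i\cdot D_w^2f_i[q_i,q_i]\ne0$.

Normalize so that $p_i\cdot q_i=1$ and $p_i\cdot D_w^2f_i[q_i,q_i]=2$. Define the linear functional $L_i=p_i\cdot D_xf_i(0,w_i^*)$. By the centre manifold theorem, exactly one nonconstant orbit of $dw_i/d\sigma=f_i(0,w_i)$ tends to $w_i^*$ as $\sigma\to-\infty$.

**(F2)** This orbit tends to a stable zero $\tilde w_i\in\mathcal U_i$ as $\sigma\to+\infty$.

We allow initial data
$$x(0)=\varepsilon^{2/3}(X_0+o(1)),\quad w(0)=w^*+O(\varepsilon^{1/3}),\quad p_i\cdot(w_i(0)-w_i^*)=\varepsilon^{1/3}(u_i^0+o(1))\ \ (i\in I).\tag{6}$$
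In the time $\tau=t/\varepsilon^{2/3}$, define the *inner problem*
$$X'=h(W(\tau)),\qquad u_i'=u_i^2+L_iX\ \ (i\in I,\ \tau<T_i),\qquad W_i(\tau)=\begin{cases}w_i^*,&\tau<T_i,\\ \tilde w_i,&\tau\ge T_i,\end{cases}\tag{7}$$
with data $X_0,u_i^0$. Here $T_i\in(0,\infty]$ is the blow-up time of $u_i$, and $T_i=\infty$ for $i\notin I$. Blow-up can only be to $+\infty$.

Problem (7) has a unique solution: solve until the first blow-up, switch the corresponding $W_i$, and repeat at most $|I|$ times. The function $X$ is piecewise linear. The substitution $u_i=-\psi_i'/\psi_i$ gives $\psi_i''=-(L_iX)\psi_i$, so each step is explicit in terms of Airy or elementary functions.

A *stable reduced solution* is a continuous solution $(\bar x,\bar w)$ of (5) with $\varepsilon=0$, on an interval with endpoint $0$, such that each $\bar w_i(t)$ is stable for $t\neq0$.

**Theorem 3.** *Assume (F1) and (F2).*

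**(a) Transition.** *For data (6), $\varepsilon^{-2/3}x(\varepsilon^{2/3}\tau)\to X(\tau)$ locally uniformly on $[0,\infty)$. Moreover, locally uniformly in the indicated ranges,*
$$w_i(\varepsilon^{2/3}\tau)=\begin{cases}w_i^*+\varepsilon^{1/3}u_i(\tau)q_i+o(\varepsilon^{1/3}),& i\in I,\ 0<\tau<T_i,\\ \tilde w_i+O(\varepsilon^{2/3}),& i\in I,\ \tau>T_i,\\ w_i^*+O(\varepsilon^{2/3}),& i\notin I,\ \tau>0.\end{cases}$$

**(b) Entry.** *Suppose $b_i:=L_ih(w^*)>0$ for $i\in I$. Let $(\bar x,\bar w)$ be a stable reduced solution on $[-t_0,0]$ ending at $(0,w^*)$. Solutions of (5) that are $O(\varepsilon)$-close to it at time $-t_0$ satisfy (6) with*
$$X_0=0,\qquad u_i^0=b_i^{1/3}\operatorname{Ai}'(0)/\operatorname{Ai}(0).$$

**(c) Exit.** *For data (6), let $w^+$ be the final value of $W$. Suppose that $L_ih(w^+)<0$ and $u_i(\tau)\to-\infty$ for each $i\in I$ with $T_i=\infty$. Then there are constants $t_1,S,C>0$ and a stable reduced solution on $[0,t_1]$ starting at $(0,w^+)$ such that, for small $\varepsilon$,*
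$$|x-\bar x|\le C\varepsilon^{2/3}\ \text{ on }[0,t_1],\qquad |w-\bar w|\le C\varepsilon^{2/3}t^{-1/2}\ \text{ on }[S\varepsilon^{2/3},t_1].$$

So the particles that jump are exactly those with $T_i<\infty$.

The hypothesis in (c) excludes only borderline cases. If $L_ih(w^+)>0$, then $u_i$ must blow up. If $L_ih(w^+)<0$, exactly one solution of the final Riccati equation neither blows up nor tends to $-\infty$.

### 2.3 Consequences

The system of [EFS] is (5) with $N=1$, $w=(\theta,r)$ and $r>0$:
$$\dot x=r(\cos\theta,\sin\theta),\qquad\varepsilon\dot\theta=H(x,\theta)/r,\qquad\varepsilon\dot r=R(x,\theta)-r,\qquad H,R\in C^2.$$
Their hypotheses at $x=0$ are:

* $H=H_\theta=0<H_{\theta\theta}$ at $\theta^*$;
* $H>0$ on $(\theta^*,\tilde\theta)$, and $H=0>H_\theta$ at $\tilde\theta$;
* $r^*=R(0,\theta^*)>0$ and $\tilde r=R(0,\tilde\theta)>0$;
* $\nabla_xH(0,\theta^*)\cdot v^*>0$, where $v^*=r^*(\cos\theta^*,\sin\theta^*)$.

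Let $-\omega=-2.338\ldots$ be the largest zero of $\operatorname{Ai}$. Let $\omega_0=1.986\ldots$ be the first positive zero of the solution of $\psi''+\tau\psi=0$, $\psi(0)=1$, $\psi'(0)=0$.

**Corollary 4.** *Under these hypotheses put $b=H_{\theta\theta}\,\nabla_xH\cdot v^*/(2r^{*2})$, evaluated at $(0,\theta^*)$. Suppose $x(0)=o(\varepsilon^{2/3})$ and $(\theta,r)(0)=(\theta^*,r^*)+o(\varepsilon^{1/3})$. Then $\theta$ first reaches any fixed value in $(\theta^*,\tilde\theta)$ at time*
$$(\omega_0b^{-1/3}+o(1))\,\varepsilon^{2/3}.$$
*For each $\tau>\omega_0b^{-1/3}$ we have $|\theta-\tilde\theta|+|r-\tilde r|=O(\varepsilon^{2/3})$ at time $\tau\varepsilon^{2/3}$. For solutions arriving as in Theorem 3(b), the same holds with $\omega$ in place of $\omega_0$.*

By Theorem 3(b), arriving solutions have $\theta(0)-\theta^*$ of exact order $\varepsilon^{1/3}$. They therefore do not satisfy the $O(\varepsilon)$ hypothesis of [EFS].

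For two folds, define $\Theta(y)=y^{-1/2}\operatorname{Ai}'(-y)/\operatorname{Ai}(-y)$. We show below that $\Theta$ is an increasing bijection from $(0,\omega)$ to $\mathbb R$.

**Theorem 5.** *In Theorem 3(b), let $I=\{1,2\}$ and $b_1>b_2>0$. Put*
$$\beta=-L_2h(\tilde w_1,w_2^*,\dots,w_N^*),\qquad y_0=\omega(b_2/b_1)^{1/3},\qquad y_c=\Theta^{-1}(-\Theta(y_0)),\qquad \beta_c=b_2(y_0/y_c)^{3/2}.$$
*If $\beta<\beta_c$, both particles jump. If $\beta>\beta_c$, only particle 1 jumps. Theorem 3(c) applies in both cases.*

*Every such triple $(b_1,b_2,\beta)$ occurs in (2) with $d=2$, $N=7$, $g(z)=(2-z)/3$ and a smooth $K$.*

For externally prescribed forcing, crossing a fold without tipping is a known phenomenon [RKS]. Here the reversal is caused by another particle's jump.

**Scope.** Theorem 1 does not assert uniqueness of the limit, and it stops at collisions when $K'(0)\ne0$. For kernels outside Proposition 2, (TD) must be checked. Theorems 3 and 5 do not use (TD), and their convergence is for the whole family $\varepsilon\to0$.

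## 3. Proof of the global limit

The Lyapunov function below is analogous to Hopfield's [H]. The idea of deriving compactness from a positive transition cost comes from [AR].

Fix a particle and drop its index. Let $P_s$ be the orthogonal projection onto $s^\perp$, and put
$$m(x,s)=\begin{cases}|F(x,s)|,&|s|<1,\\ |P_sF(x,s)|,&|s|=1.\end{cases}$$
This function is lower semicontinuous in $s$, and $|m(x,s)-m(x',s)|\le|F(x,s)-F(x',s)|$. Also, (4) gives $|v(t)|\le\max(|v(0)|,\sup|F|)$.

**Lemma 6.** *Along (4), put $E=\Phi(x,s)-\delta|s|^2/2$ and $D=(F(x,s)-v)\cdot\dot s$. While $x$ stays in a compact subset of $\Omega$, we have almost everywhere*
$$|\dot E-D|\le C,\qquad D\ge(m(x,s)-\delta)_+|\dot s|,\tag{8}$$
*with $C$ independent of $\varepsilon$ and $\delta$.*

*Proof.* Where $|v|<\delta$, we have $v=\delta s$ and $\dot s=(F-v)/(\varepsilon\delta)$. Hence $D=|F-v||\dot s|$ there.

Almost everywhere on $\{|v|\ge\delta\}$, the functions $s$ and $v/|v|$ have the same derivative. So $\dot s=P_sF/(\varepsilon|v|)$ and $D=|P_sF||\dot s|$ there. This proves the second inequality.

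In both cases $(v-\delta s)\cdot\dot s=0$. The variation of $s$ therefore contributes $(F-\delta s)\cdot\dot s=D$ to $\dot E$. The variation of $x$ contributes a bounded amount, because $\Phi$ is locally Lipschitz and all velocities are bounded. ∎

**Lemma 7.** *Assume (TD). For $x\in\Omega$ and $\eta>0$ there is $c>0$ with the following property. Every Lipschitz path $s$ in $B$ whose endpoint values of $F(x,\cdot)$ differ by at least $\eta$ satisfies*
$$\int(m(x,s)-c)_+|\dot s|\,dt\ge c.$$

*Proof.* Otherwise, choose a violating path for each $c=1/k$. At one of its endpoints $|F|\ge\eta/2$. Follow the path from that endpoint until $F$ has first changed by $\eta/4$.

The image $\Gamma_k$ of this subpath is compact and connected, and lies in $\{|F|\ge\eta/4\}$. By uniform continuity of $F$, its diameter is at least some $d_0>0$ independent of $k$. A subsequence converges in Hausdorff distance to a set $\Gamma$ with the same properties.

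Suppose $m(x,p)>0$ for some $p\in\Gamma$. Choose $\rho<d_0/4$ such that $m(x,\cdot)>m(x,p)/2$ within distance $2\rho$ of $p$. For large $k$, the path crosses the shell $\rho\le|s-p|\le2\rho$. Its integral is then at least $\rho(m(x,p)/2-1/k)>1/k$, a contradiction.

Hence $m=0$ and $F\ne0$ on $\Gamma$, which means $\Gamma\subset Z(x)$. This contradicts (TD). ∎

### Proof of Theorem 1

**Extraction.** The velocities are uniformly bounded, so a solution can cease to exist only when $x^k$ reaches $\partial\Omega$. Extend $x^k$ as a constant after that time. By Arzelà–Ascoli, a subsequence converges locally uniformly to some $x$. Let $T$ be the first exit time of $x$ from $\Omega$. On each compact subinterval of $[0,T)$, the solutions exist and satisfy (8) for large $k$.

The functions $E^k$ are bounded. By (8), the nonnegative measures $\mu^k=D^k\,dt$ and the variations of $E^k$ are locally bounded, uniformly in $k$. Put $\varphi^k=F(x^k,s^k)$. By weak compactness, Helly's theorem and a diagonal argument, we may assume for every particle that:

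* $\mu^k\to\mu$ vaguely on $[0,T)$;
* $E^k$ converges pointwise;
* $\varphi^k$ converges on a countable dense set.

Let $\Sigma$ consist of $0$ and the atoms of the $N$ limit measures.

**Convergence of velocities.** Fix $t_0<T$ and $\eta>0$, and take $c$ from Lemma 7 at $x(t_0)$. For $t$ in a neighbourhood $J$ of $t_0$ and for large $k$,
$$\sup_{s\in B}|F(x^k(t),s)-F(x(t_0),s)|+\delta_k\le\min(c,\eta/2).$$
Lemmas 6 and 7 then give, for $[t_1,t_2]\subset J$,
$$\mu^k([t_1,t_2])<c\quad\Longrightarrow\quad|\varphi^k(t_2)-\varphi^k(t_1)|\le2\eta.\tag{9}$$

If $t_0\notin\Sigma$, some closed interval around $t_0$ in $J$ has $\mu$-measure less than $c$. For large $k$, the oscillation of $\varphi^k$ on that interval is at most $2\eta$. Since $\eta$ is arbitrary and $\varphi^k$ converges on a dense set, there is a vector $v(t_0)$ with $\varphi^k(t_k)\to v(t_0)$ for every sequence $t_k\to t_0$. Dominated convergence in
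$$v^k(t_k)=e^{-t_k/\varepsilon_k}v^k(0)+\int_0^{t_k/\varepsilon_k}e^{-\sigma}\varphi^k(t_k-\varepsilon_k\sigma)\,d\sigma$$
proves assertion 1.

**The limit equation.** For $t_1,t_2\notin\Sigma$, (9) passes to the limit with $\mu,v$ in place of $\mu^k,\varphi^k$. The measures $\mu((t_0,t_0+\rho])$ and $\mu([t_0-\rho,t_0))$ tend to zero with $\rho$. Thus $v$, so far defined off $\Sigma$, has one-sided limits at every $t_0$. They agree if $\mu(\{t_0\})=0$. Define $v$ on $\Sigma$ by its right limit.

For $t\notin\Sigma$, let $s(t)$ be a cluster point of $s^k(t)$. Then $v(t)=F(x(t),s(t))$. If $v(t)\neq0$, then $|v^k(t)|>\delta_k$ for large $k$, so $s(t)=v(t)/|v(t)|$.

For $t\in\Sigma$, let $s(t)$ be a cluster point of $s(t')$ as $t'\downarrow t$ outside $\Sigma$. Since $\operatorname{Sgn}$ has closed graph, assertion 2 follows.

**Jumps go uphill.** Put $e(t)=\Phi(x(t),s(t))$. Off $\Sigma$ we have $e=\lim E^k$. So (8) gives, on compact subintervals,
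$$|e(t_2)-e(t_1)-\mu((t_1,t_2])|\le C(t_2-t_1)$$
for $t_1<t_2$ outside $\Sigma$. Taking right limits extends this to all $t_1<t_2$. Every discontinuity of $v$ is an atom of $\mu$, so assertion 3 follows.

**No jump from a strict maximum.** Let $n$ be the direction of $v(t-)$. Then $n\cdot F(x(t),n)=|v(t-)|>0$, so $\Phi(x(t),\cdot)$ increases radially near $n$. Hence $n$ is a strict local maximizer on $B$.

For small $\rho$ there is therefore $\kappa>0$ such that $\Phi(x(t),s)\le\Phi(x(t),n)-\kappa$ when $s\in B$ and $|s-n|=\rho$. Choose $t_1<t<t_2$ close to $t$, with $t_1\notin\Sigma$. For large $k$ we have $|s^k(t_1)-n|<\rho$, and (8) gives
$$\Phi(x(t),s^k(t'))>\Phi(x(t),n)-\kappa\qquad(t_1\le t'\le t_2).$$
So $s^k$ stays within $\rho$ of $n$ on $[t_1,t_2]$. As $\rho$ is arbitrary, $v(t+)=F(x(t),n)=v(t-)$. ∎

### Proof of Proposition 2

We use Ax's theorem [A, Theorem 3] in the following form. *If $y_1,\dots,y_r\in\tau\mathbb C[[\tau]]$ are linearly independent over $\mathbb Q$ and $r\ge1$, then*
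$$\operatorname{trdeg}_{\mathbb C}\mathbb C(y_1,\dots,y_r,e^{y_1},\dots,e^{y_r})\ge r+1.$$

Write $F=F_i(x,\cdot)$. We show that every $n_0\in Z_i(x)$ is isolated. Near $n_0$, the set $Z_i(x)$ is defined by the real-analytic equations $|n|^2=1$ and $F(n)=(n\cdot F(n))n$. If $n_0$ is not isolated, the curve selection lemma [L] gives a nonconstant analytic arc $n(\tau)$ with $n(0)=n_0$ and
$$n\cdot n=1,\qquad F(n)=R(\tau)\,n,\qquad R(0)\ne0.$$

The series $\lambda_l\,e_{ij}\cdot(n(\tau)-n_0)$ generate a finitely generated torsion-free additive group. Let $y_1,\dots,y_r$ be a $\mathbb Z$-basis of it, and put $\mathbb K=\mathbb C(e^{y_1},\dots,e^{y_r})$.

By the form of $g$, the components of $F(n(\tau))$ lie in $\mathbb K$. Since $R^2=F\cdot F$ and $n=F/R$, the components of $n$ are algebraic over $\mathbb K$. So are the $y_k$, being affine functions of $n$.

If $r\ge1$, the field in Ax's theorem thus has transcendence degree at most $r$, a contradiction. If $r=0$, then $n$ is algebraic over $\mathbb C$ and hence constant, again a contradiction. ∎

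## 4. Proof of Theorem 3

We use inner products adapted to the linearizations. Derivatives of norms are upper right derivatives. Near a stable zero $w_i^\circ$ of $f_i(0,\cdot)$, in a suitable norm,
$$\varepsilon\tfrac{d}{dt}|w_i-w_i^\circ|\le-\gamma|w_i-w_i^\circ|+C|x|,\qquad\gamma>0.\tag{10}$$

For $i\in I$, drop the index and write $w-w^*=\xi q+z$ with $z\in\ker p$. Choose an inner product in which $q$ is a unit vector orthogonal to $\ker p$, and $A=D_wf(0,w^*)$ is negative definite on $\ker p$. Near the origin, Taylor's formula gives
$$\varepsilon\dot\xi=\xi^2+Lx+O\big(|x|(|x|+|\xi|+|z|)+|z|(|\xi|+|z|)\big)+o(\xi^2),\tag{11}$$
$$\varepsilon\tfrac d{dt}|z|\le-\gamma|z|+C(|x|+\xi^2).\tag{12}$$

Fix a compact neighbourhood $Q_i\subset\mathcal U_i$ of the closure of the orbit in (F2), or of $w_i^*$ if $i\notin I$.

### 4.1 One driven particle

**Lemma 8.** *Let continuous curves $X^\varepsilon$ converge to $X$ locally uniformly on $[0,\infty)$, and put $x(t)=\varepsilon^{2/3}X^\varepsilon(t/\varepsilon^{2/3})$. Let $\varepsilon\dot w_i=f_i(x,w_i)$, with data as in (6). For $i\in I$, let $u_i$ solve $u_i'=u_i^2+L_iX$, $u_i(0)=u_i^0$, with blow-up time $T_i$.*

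*Then $w_i$ has the asymptotics in Theorem 3(a). On each bounded $\tau$-interval, it stays in the interior of $Q_i$ for small $\varepsilon$.*

*Proof.* For $i\notin I$ this follows from (10). Let $i\in I$, and drop the index.

*Step 1: before blow-up.* Put $U=\varepsilon^{-1/3}\xi$ and $\hat z=\varepsilon^{-1/3}z$. On a bounded $\tau$-interval, and as long as $|U|\le M$, (12) gives
$$|\hat z(\tau)|\le Ce^{-\gamma\tau/\varepsilon^{1/3}}+C_M\varepsilon^{1/3}.$$
Then (11) becomes $U'=U^2+LX+O(|\hat z|)+o(1)$, and the error tends to zero in $L^1$. Given $T'<T$, take $M>1+\max_{[0,T']}|u|$. Gronwall's inequality gives $U\to u$ uniformly on $[0,T']$. This finishes the proof if $T=\infty$.

*Step 2: escape.* Let $T<\infty$. For $\tau\le T+1$ we have $|x|\le C_0\varepsilon^{2/3}$. In the region
$$M\varepsilon^{1/3}\le\xi\le\rho,\qquad|z|\le\kappa\xi,$$
this implies $|x|\le C_0\xi^2/M^2$. Fix $\kappa$ small and then $\rho$ small. For all large $M$, (11) gives $\varepsilon\dot\xi\ge\xi^2/2$ in the region. On its side $|z|=\kappa\xi$, (12) gives $\varepsilon\frac d{dt}|z|\le-\gamma\kappa\xi+C\xi^2<0$. A solution can therefore leave only through $\xi=\rho$.

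Choose $\tau_M\in(0,T)$ with $u(\tau_M)=2M$. By Step 1, the solution is in the region at $\tau_M$. Integrating $\varepsilon\dot\xi\ge\xi^2/2$ shows that it first reaches $\xi=\rho$ at a time $t_\varepsilon\le(\tau_M+2/M)\varepsilon^{2/3}$. Step 1 also gives $\liminf t_\varepsilon/\varepsilon^{2/3}\ge T$. Since $M$ is arbitrarily large, $t_\varepsilon/\varepsilon^{2/3}\to T$.

*Step 3: the fast orbit.* We have $(t_\varepsilon-\tau_M\varepsilon^{2/3})/\varepsilon\to\infty$. So the curves $\sigma\mapsto w(t_\varepsilon+\varepsilon\sigma)$ have locally uniform subsequential limits on $(-\infty,0]$. Each limit solves $dw/d\sigma=f(0,w)$ and satisfies
$$\xi(0)=\rho,\qquad 0\le\xi\le\rho,\qquad|z|\le\kappa\xi,\qquad d\xi/d\sigma\ge\xi^2/2.$$
It therefore tends to $w^*$ as $\sigma\to-\infty$. So it is the orbit in (F2), parametrized to reach $\xi=\rho$ first at $\sigma=0$.

The whole family thus converges, and by continuous dependence it does so on every $[0,\sigma_1]$. For large $\sigma_1$, the solution is then well inside the ball around $\tilde w$ where (10) holds. From then on, over bounded $\tau$-intervals,
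$$|w(t)-\tilde w|\le Ce^{-\gamma(t-t_\varepsilon-\varepsilon\sigma_1)/\varepsilon}+C\varepsilon^{2/3}.\qquad∎$$

### 4.2 Proof of (a)

Stop the solution of (5) when some $w_i$ reaches $\partial Q_i$ or $x$ leaves a fixed small ball. Extend $X^\varepsilon(\tau)=\varepsilon^{-2/3}x(\varepsilon^{2/3}\tau)$ as a constant afterwards. These curves are uniformly Lipschitz, so every sequence $\varepsilon\to0$ has a subsequence along which they converge to some $X$.

Apply Lemma 8 to each particle. It shows that the stopping times tend to infinity on the $\tau$-scale, and that $w_i(\varepsilon^{2/3}\tau)\to W_i(\tau)$ for $\tau\ne T_i$. Dominated convergence gives $X(\tau)=X_0+\int_0^\tau h(W)$. The limit is therefore the unique solution of (7). Since the initial sequence was arbitrary, the conclusions hold for the whole family. ∎

### 4.3 Reduced solutions

**Lemma 9.** *Let each component of $w^\circ$ be $w_i^*$ or $\tilde w_i$. Put $I^\circ=\{i\in I:w_i^\circ=w_i^*\}$ and $V=h(w^\circ)$. Fix one side of $t=0$, and suppose that $tL_iV<0$ on that side for all $i\in I^\circ$.*

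*Then a stable reduced solution through $(0,w^\circ)$ exists on that side. Every such solution satisfies*
$$\bar w_i=w_i^*-|tL_iV|^{1/2}q_i+o(|t|^{1/2})\ \ (i\in I^\circ),\qquad\bar w_i=w_i^\circ+O(|t|)\ \ (i\notin I^\circ).\tag{13}$$
*For a solution of (5), put $y=x-\bar x$ and $\zeta=w-\bar w$. There are $c,C,t_1>0$ such that, while $y,\zeta$ are small and $0<|t|\le t_1$,*
$$\varepsilon\tfrac d{dt}|\zeta|\le-c|t|^{1/2}|\zeta|+C\big(|y|+|\zeta|^2+\varepsilon|t|^{-1/2}\big),\qquad |y(t)|\le C|y(t')|+C\int_{t'}^t|\zeta|\quad(t'<t).\tag{14}$$

*Proof.* For $i\notin I^\circ$, the implicit function theorem gives a $C^1$ branch of stable zeros.

For $i\in I^\circ$, solve the $\ker p$ component of $f=0$ for $z=z(x,\xi)=O(|x|+\xi^2)$. The remaining equation is
$$Lx+\xi^2+o(|x|+\xi^2)=0.$$
Its left side is $C^2$ and strictly convex in $\xi$ near the origin.

Let $\mathcal C$ be the set of points $tV'$ with $|V'-V|\le\eta$ and $|t|\le t_1$, where $t$ is zero or on the chosen side. For small $\eta$, we have $Lx\le-c|x|$ on $\mathcal C$. For small $t_1$ and $x\in\mathcal C\setminus\{0\}$, there are thus exactly two small roots, $\xi=\pm|Lx|^{1/2}(1+o(1))$. They depend continuously on $x$.

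At either root the Jacobian is $\bar A=A+\xi D_w^2f[q,\cdot]+o(|\xi|)$. Its small eigenvalue is $2\xi+o(|\xi|)$, so exactly the negative root is stable. At that root, for $\zeta=\alpha q+\zeta_\perp$ with $\zeta_\perp\in\ker p$, Young's inequality gives
$$\langle\zeta,\bar A\zeta\rangle\le(2\xi+o(|\xi|))\alpha^2+C|\xi||\alpha||\zeta_\perp|-\gamma|\zeta_\perp|^2\le-|\xi||\zeta|^2.\tag{15}$$

We have obtained a continuous branch $w(x)$ on $\mathcal C$, stable for $x\ne0$. Shrink $t_1$ so that $|h(x,w(x))-V|\le\eta$ on $\mathcal C$. Euler polygons for $\dot x=h(x,w(x))$ starting at $0$ then stay in $\mathcal C$, and Peano's argument gives a solution.

Every stable reduced solution has $\bar x=tV+o(t)$, so it lies on this branch for small $|t|$. This proves (13).

By (15), $\|\bar A^{-1}\|\le C|t|^{-1/2}$. Differentiating $f_i(\bar x,\bar w_i)=0$ gives $|\dot{\bar w}|\le C|t|^{-1/2}$. Finally,
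$$\varepsilon\dot\zeta_i=\bar A_i\zeta_i+O(|y|+|\zeta_i|^2)-\varepsilon\dot{\bar w}_i,\qquad|\dot y|\le C(|y|+|\zeta|).$$
Together with (15) and Gronwall's inequality, these give (14) in the product of the adapted norms. ∎

In what follows we shrink $t_1$ so that $2C^2t_1^{1/2}\le c/4$.

We also use two standard Airy asymptotics as $z\to+\infty$. First, $\operatorname{Ai}'(z)/\operatorname{Ai}(z)=-z^{1/2}+O(1/z)$. Second, every solution of $\psi''=z\psi$ that is not a multiple of $\operatorname{Ai}$ satisfies $\psi'/\psi=z^{1/2}+O(1/z)$.

### 4.4 Proof of (b)

Apply Lemma 9 with $w^\circ=w^*$ and $t<0$, taking $t_1<t_0$. On $[-t_0,-t_1]$ the reduced solution is uniformly stable. Tikhonov's theorem then says that an initial error $O(\varepsilon)$ remains $O(\varepsilon)$ [Kh, Theorem 11.1]. So $|y|+|\zeta|\le C_1\varepsilon$ at $-t_1$.

We claim that, for suitable $M$ and $S_0$,
$$|\zeta(t)|<M\varepsilon/|t|\qquad(-t_1\le t\le-S_0\varepsilon^{2/3}).\tag{16}$$
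This holds at $-t_1$ if $M$ is large. While it holds, (14) gives
$$|y|\le C\varepsilon\big(C_1+M\log(t_1/|t|)\big)\le C(C_1+M)\,\varepsilon\,(t_1/|t|)^{1/2}.\tag{17}$$
At a first time of equality in (16), we would have
$$\varepsilon\tfrac d{dt}|\zeta|\le\varepsilon|t|^{-1/2}\big[-cM+C^2(C_1+M)t_1^{1/2}+CM^2S_0^{-3/2}+C\big].$$
The bracket is negative if first $M$ and then $S_0$ is large. Since $M\varepsilon/|t|$ is increasing, this is impossible, and (16) follows.

Fix $\tau\le-S_0$, and put $U_i=\varepsilon^{-1/3}p_i\cdot(w_i-w_i^*)$. By (13), (16) and the first bound in (17), at $t=\varepsilon^{2/3}\tau$ we have
$$\varepsilon^{-2/3}x\to\tau h(w^*),\qquad w-w^*=O(\varepsilon^{1/3}),\qquad\limsup_{\varepsilon\to0}\big|U_i+|b_i\tau|^{1/2}\big|\le M/|\tau|.\tag{18}$$

From any sequence $\varepsilon\to0$, extract a subsequence along which each $U_i$ converges at every integer $\tau\le-S_0$. Apply part (a) starting from each of these times. The bound in (18) excludes blow-up up to $-S_0$. So $U_i$ converges on $(-\infty,-S_0]$ to a solution of $u_i'=u_i^2+b_i\tau$ with $u_i\sim-|b_i\tau|^{1/2}$ at $-\infty$. The Airy asymptotics force
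$$u_i(\tau)=b_i^{1/3}\operatorname{Ai}'(-b_i^{1/3}\tau)/\operatorname{Ai}(-b_i^{1/3}\tau).\tag{19}$$
This function has no pole for $\tau\le0$, so (a) extends the convergence to $\tau=0$. The limit does not depend on the subsequence. ∎

### 4.5 Proof of (c)

Apply Lemma 9 with $w^\circ=w^+$ and $t>0$. After the last switch, $X(\tau)=\tau V+Y$ with $Y$ constant. For $i\in I^\circ$, the hypothesis and the Airy asymptotics give $u_i(\tau)=-|\tau L_iV|^{1/2}+O(\tau^{-1/2})$.

By (a) and (13), there is therefore a constant $M_0$, independent of $S$, with the following property. For each large $S$ and all sufficiently small $\varepsilon$,
$$|y|\le M_0\varepsilon^{2/3},\qquad|\zeta|\le M_0\varepsilon^{2/3}t^{-1/2}\qquad\text{at }t=S\varepsilon^{2/3}.$$

Take $M>M_0$. While $|\zeta|\le M\varepsilon^{2/3}t^{-1/2}$, (14) gives $|y|\le C(M_0+2Mt_1^{1/2})\varepsilon^{2/3}$. At a first time of equality, we would have
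$$\varepsilon\tfrac d{dt}\big(|\zeta|-M\varepsilon^{2/3}t^{-1/2}\big)\le\varepsilon^{2/3}\Big[-cM+C^2(M_0+2Mt_1^{1/2})+\frac{CM^2}{S}+\frac{C}{S^{1/2}}+\frac{M}{2S^{3/2}}\Big].$$
The bracket is negative if first $M$ and then $S$ is large. So both bounds persist up to $t_1$. On $[0,S\varepsilon^{2/3}]$, both $x$ and $\bar x$ are $O(\varepsilon^{2/3})$. ∎

## 5. Proofs of the consequences

### Proof of Corollary 4

At $(\theta^*,r^*)$ the Jacobian is $\begin{pmatrix}0&0\\R_\theta&-1\end{pmatrix}$. Condition (F1) holds with
$$q=\frac{2r^*}{H_{\theta\theta}}(1,R_\theta),\qquad p=\frac{H_{\theta\theta}}{2r^*}(1,0),\qquad Lv^*=b.$$

We check (F2). Consider a nonconstant orbit tending backward to $(\theta^*,r^*)$. It cannot have $\theta\equiv\theta^*$, since then $r-r^*$ would be a multiple of $e^{-\sigma}$. As $H>0$ on both sides of $\theta^*$, the orbit has $\theta$ increasing in $(\theta^*,\tilde\theta)$.

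The speed $r$ is bounded above, and
$$\frac{d\log r}{d\theta}=\frac{R-r}{H}.$$
So $r$ is bounded away from zero while $\theta$ lies in a compact subinterval of $(\theta^*,\tilde\theta)$. Near $\tilde\theta$ it stays bounded away from zero because $R>0$ there. Hence the orbit converges to $(\tilde\theta,\tilde r)$, where the eigenvalues are $H_\theta/\tilde r<0$ and $-1$.

The data give $u'=u^2+b\tau$ with $u(0)=0$, which blows up at $\omega_0b^{-1/3}$. For arriving solutions, (19) blows up at $\omega b^{-1/3}$. Theorem 3 gives the result. ∎

### Proof of Theorem 5

**Monotonicity of $\Theta$.** The function $a(y)=\operatorname{Ai}'(-y)/\operatorname{Ai}(-y)$ satisfies $a'=a^2+y$. Hence
$$y^{1/2}\Theta'(y)=a^2-\frac a{2y}+y.$$
For $y\le1$ this is positive because $a<0$, the largest zero of $\operatorname{Ai}'$ being $-1.018\ldots$. For $y>1$ it is positive because its discriminant in $a$ is negative. Also $\Theta(0+)=-\infty$ and $\Theta(\omega-)=+\infty$.

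**The threshold.** By (19), particle 1 blows up first, at $T_1=\omega b_1^{-1/3}$. Put $\nu=b_2T_1$. Then $u_2(T_1)=\nu^{1/2}\Theta(y_0)$, and afterwards
$$u_2'=u_2^2+\nu-\beta(\tau-T_1).$$
Write $u_2=-\psi'/\psi$ with $\psi(T_1)=1$.

Suppose first that $\beta>0$ and $y:=\nu\beta^{-2/3}<\omega$. Then $\chi(\tau)=\operatorname{Ai}(\beta^{1/3}(\tau-T_1)-y)$ is positive on $[T_1,\infty)$ and solves the same linear equation as $\psi$. Evaluating the constant Wronskian at $T_1$ gives
$$(\psi/\chi)'=-\nu^{1/2}\operatorname{Ai}(-y)\,\big(\Theta(y_0)+\Theta(y)\big)\,\chi^{-2}.$$

* If $y<y_c$, that is $\beta>\beta_c$, then $\psi/\chi$ is strictly increasing. So $\psi$ stays positive and is not a multiple of $\chi$. Hence $T_2=\infty$ and $u_2\to-\infty$. Also $L_2h(w^+)=-\beta<0$.
* If $y_c<y<\omega$, then $\psi/\chi\to-\infty$. So $\psi$ vanishes and $T_2<\infty$.

For all smaller $\beta$, including $\beta\le0$, blow-up follows by comparison in the Riccati equation.

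**Realization in (2).** The kernel $g(z)=(2-z)/3$ belongs to the linear family of [EFR]. With $k_{ij}=-K'(|x_i-x_j|)/7$, we have
$$F_i(x,s)=a_i+M_is,\qquad a_i=\tfrac23\sum_jk_{ij}e_{ij},\qquad M_i=-\tfrac13\sum_jk_{ij}\,e_{ij}\otimes e_{ij}.$$
For five distinct unit vectors $e$, the pairs $(e,e\otimes e)$ form a basis of $\mathbb R^2\times\mathrm{Sym}_2$. This is because a nonzero trigonometric polynomial of degree at most two has at most four zeros. So five neighbours in distinct directions suffice to prescribe $(a_i,M_i)$ freely.

For $i=1,2$ we prescribe
$$a_i=(0,1),\qquad M_i=\begin{pmatrix}3&-1\\-1&3\end{pmatrix}.$$
The tangential and radial components of $F_i$ on the circle are then
$$H=(1-\cos\theta)(1+2\cos\theta),\qquad R=3+\sin\theta-\sin2\theta\ge1.$$
By the proof of Corollary 4, (F1) and (F2) hold with $\theta^*=0$ and $\tilde\theta=2\pi/3$. Let $v^*\ne\tilde v$ be the corresponding velocities, and let $p$ be the left null vector in Cartesian coordinates.

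Place $x_3,\dots,x_7$ at the vertices of a regular pentagon, and let $n_j$ be the unit vector from $x_j$ towards its centre. Choose $x_1,x_2$ generically, so that:

* the eleven distances involving $x_1$ or $x_2$ are positive, distinct, and different from the two pentagon distances;
* for $i=1,2$, the vectors $e_{i3},\dots,e_{i7}$ are distinct;
* $p\cdot e_{21}$, $(\tilde v-v^*)\cdot e_{21}$, $p\cdot e_{i3}$ and $n_3\cdot e_{i3}$ are nonzero for $i=1,2$.

The values of $K'$ and $K''$ at these thirteen distances can be prescribed freely, with $K'$ smooth and compactly supported in $(0,\infty)$. Set $k_{12}=0$. Choose $k_{ij}$ for $i\le2<j$ to give the above $a_i,M_i$. Set $k_{jl}=-\Lambda$ within the pentagon.

For $j\ge3$, measure $\theta$ from $n_j$. As $\Lambda\to\infty$, we have in $C^1$
$$\Lambda^{-1}(H_j,R_j)\to\tfrac13\sum_{\alpha\in\{\pm\pi/10,\,\pm3\pi/10\}}\big(2+\cos(\alpha-\theta)\big)\big(\sin(\alpha-\theta),\ \cos(\alpha-\theta)\big).$$
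At $\theta=0$ the limit has $H=0$, $R>0$ and $H'=-\frac13\sum_\alpha(2\cos\alpha+\cos2\alpha)<0$. So for large $\Lambda$, particle $j$ has a stable velocity $v_j^*$, and $v_j^*/\Lambda$ tends to a positive multiple of $n_j$. Fix $\Lambda$ so large that also $e_{i3}\cdot(v^*-v_3^*)\neq0$ for $i=1,2$.

It remains to choose the values of $K''$, which do not affect the frozen dynamics. Increasing $K''(|x_i-x_j|)$ by $\lambda$ changes $L_iX$ by
$$-\tfrac\lambda7\,g(e_{ij}\cdot v^*/|v^*|)\,(p\cdot e_{ij})\;e_{ij}\cdot(X_i-X_j).$$
First use $K''(|x_1-x_2|)$ to prescribe $\beta+b_2=-L_2(\tilde v-v^*,0,\dots,0)$. Then use $K''(|x_i-x_3|)$ to prescribe $b_i$ for $i=1,2$. This changes neither $\beta+b_2$ nor $b_{3-i}$. All three coefficients are nonzero by our choices.

Since $b_1,b_2>0$, Lemma 9 supplies the incoming stable reduced solution. ∎

## References

[A] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

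[AR] V. Agostiniani, R. Rossi, Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case, *J. Differential Equations* 263 (2017); arXiv:1611.08105.

[ARS] V. Agostiniani, R. Rossi, G. Savaré, Singularly perturbed gradient flows and evolution of critical points in infinite dimensions, arXiv:2603.17458.

[EFR] J. H. M. Evers, R. C. Fetecau, L. Ryzhik, Anisotropic interactions in a first-order aggregation model, *Nonlinearity* 28 (2015); arXiv:1406.0967.

[EFS] J. H. M. Evers, R. C. Fetecau, W. Sun, Small inertia regularization of an anisotropic aggregation model, arXiv:1608.06982.

[GLR] B. F. F. Gonçalves, I. S. Labouriau, A. A. P. Rodrigues, Synchrony and canards in two coupled FitzHugh–Nagumo equations, arXiv:2503.12596.

[H] J. J. Hopfield, Neurons with graded response have collective computational properties like those of two-state neurons, *Proc. Natl. Acad. Sci. USA* 81 (1984), 3088–3092.

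[Kh] H. K. Khalil, *Nonlinear Systems*, 3rd ed., Prentice Hall, 2002.

[KS] M. Krupa, P. Szmolyan, Extending geometric singular perturbation theory to nonhyperbolic points: fold and canard points in two dimensions, *SIAM J. Math. Anal.* 33 (2001), 286–314.

[L] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS, 1965.

[MR] E. F. Mishchenko, N. Kh. Rozov, *Differential Equations with Small Parameters and Relaxation Oscillations*, Plenum, 1980.

[P] L. S. Pontryagin, Asymptotic behavior of solutions of systems of differential equations with a small parameter in the derivatives of highest order, *Izv. Akad. Nauk SSSR Ser. Mat.* 21 (1957), 605–626.

[RKS] P. Ritchie, Ö. Karabacak, J. Sieber, Inverse-square law between time and amplitude for crossing tipping thresholds, *Proc. R. Soc. A* 475 (2019), 20180504.
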